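\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,parskip}
\numberwithin{equation}{section}
\def\p{\partial}
\def\o{\omega}
\def\ve{\varepsilon}

\title{Three-spin giant magnons and single spikes\\ on the full deformed $T^{1,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giant magnons and single spikes on the conifold and on its $\gamma$-deformation are known in a sector where one of the two spheres of $T^{1,1}$ is frozen. We remove this truncation. For the three-parameter TsT deformation we prove that giant magnons exist with arbitrary non-negative transverse spins on both spheres, and that each has a single spike partner. These magnons saturate a lower bound on $E-J$ obeyed by all classical strings with the same charges and asymptotics. Their dispersion relation is given by an exact variational formula. We bound it on both sides by explicit functions, and evaluate it in closed form for equal spins above an explicit threshold.
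\end{abstract}

\section{Introduction}

Classical strings with large charges give quantitative predictions for the gauge theories of the AdS/CFT correspondence \cite{Mal}. On $AdS_5\times S^5$ the elementary examples are the giant magnon \cite{HM} and its two-spin extension \cite{CDO}. Supersymmetry identifies them as the states of least energy at given momentum and spin. The three-spin solutions of \cite{KRT} have the energy of a superposition of two such magnons. The single spikes \cite{IK} are related solutions with infinite winding.

Less is known for $AdS_5\times T^{1,1}$ \cite{KW} and its TsT deformations \cite{LM,CO}. The space $T^{1,1}$ is a circle bundle over $S^2\times S^2$. Benvenuti and Tonni \cite{BT} froze one sphere and found magnons and spikes on the remaining squashed $S^3$. Dimov, Michalcik and Rashkov \cite{DMR} obtained the $\gamma$-deformed solutions in the same sector, and posed the extension to the whole of $T^{1,1}$ as an open problem. Finite size corrections were computed in \cite{MR}, again with one sphere frozen. We know of no magnon or spike in the literature that excites both spheres. There is a real obstacle: string motion involving both spheres is chaotic, with or without the deformation \cite{BPZ,PS}, so the integrable methods used on $S^5$ are unavailable.

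In this paper we treat the full space by minimizing the energy. A magnon carries a momentum $p$ and two transverse spins $N_1,N_2$, and the deformation enters through a shifted momentum $P\in[0,\pi]$. For all deformation parameters, all $N_1,N_2\ge0$ and all $0<P<\pi$ we prove the following.
\begin{enumerate}
\item Every classical string on the deformed $AdS_5\times T^{1,1}$ with these charges and with magnon asymptotics obeys $E-J\ge\frac23\ve(P,N_1,N_2)$, with $\ve$ defined in \eqref{eps}. No ansatz is assumed.
\item A smooth rigid giant magnon attains the bound. It extends along both spheres whenever $N_1N_2>0$, and it has a single spike partner.
\item The function $\ve$ lies between the explicit bounds \eqref{two}. It is given in closed form by \eqref{diag} in the range \eqref{range}. For $N_2=0$ and $N_1\ge4P/3$ it reduces to the relation of \cite{BT,DMR}, so the known solutions are then ground states of the full problem.
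\end{enumerate}

Section 2 fixes the notation and recalls the known results. The solutions are constructed in Section 3. Section 4 contains the energy bound and the dispersion relations, and Section 5 lists what remains open. The integrals for one sphere are evaluated in the Appendix.

\section{Review of the known results}

\subsection{The deformed conifold}

The undeformed metric of $T^{1,1}$ is
\[
g=\frac16\sum_{i=1}^2(d\theta_i^2+\sin^2\theta_i\,d\phi_i^2)+\frac19\Big(d\psi+\sum_{i=1}^2\cos\theta_i\,d\phi_i\Big)^2 .
\]
In terms of
\[
b=\frac23,\qquad \rho_i=\frac{\theta_i}2,\qquad u_i=\sin^2\rho_i,\qquad \chi=\frac{\psi+\phi_1+\phi_2}{3}
\]
it becomes
\begin{equation}\label{metric}
g=\Big(d\chi-b\sum_iu_i\,d\phi_i\Big)^2+b\sum_i\big[d\rho_i^2+u_i(1-u_i)\,d\phi_i^2\big].
\end{equation}
The angle $\chi$ has period $2\pi b$ and is smooth wherever $u_1,u_2<1$. We write $x=(\chi,\phi_1,\phi_2)$ for the torus coordinates and $h$ for the corresponding block of $g$. All norms below refer to $g$. The vacuum is the BPS geodesic $u_1=u_2=0$, $\chi=t$.

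\paragraph{The deformation}
The three-parameter background \cite{CO} has $G+B=(g^{-1}+\Gamma)^{-1}$, where $\Gamma$ is a constant bivector along the torus. We use the phase space description of \cite{Fro,AAF}, and measure all charges in units of the string tension. If $\Pi$ is the momentum density, the $T^{1,1}$ contributions to the two constraints are
\begin{equation}\label{V}
|\Pi|^2+|V|^2\quad\text{and}\quad \Pi\cdot V,\qquad\text{where}\quad V=\p_\sigma X+\Gamma\Pi .
\end{equation}
An undeformed conformal gauge solution $(\rho_i,\tilde x)$ therefore gives a deformed one with the same $\rho_i$ and $\Pi$, and with
\begin{equation}\label{tst}
x=\tilde x-\Gamma y,\qquad dy=h\,\p_\tau\tilde x\,d\sigma+h\,\p_\sigma\tilde x\,d\tau .
\end{equation}
We set $\gamma_i=\Gamma^{\chi\phi_i}$. The Lunin--Maldacena background studied in \cite{DMR} has $\gamma_1=-\gamma_2=\tilde\gamma/3$.

\paragraph{The charges}
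Let $\Pi_\chi,\Pi_1,\Pi_2$ be the components of $\Pi$ in the coordinates $x$. In terms of the usual angular momenta, a magnon is labelled by
\begin{equation}\label{labels}
J=\int\Pi_\chi\,d\sigma=3J_\psi,\qquad
N_i=-\frac1b\int\Pi_i\,d\sigma=\frac{J_\psi-J_{\phi_i}}b,\qquad
p=\frac{\Delta\chi}{b}.
\end{equation}
Both $E$ and $J$ are infinite, while $E-J$ and $N_i$ are finite. In the gauge theory, $N_1$ and $N_2$ are proportional to the numbers of impurities $A_2$ and $B_2$ in $\mathrm{Tr}(A_1B_1)^L$. Operators built from chiral fields thus have $N_i\ge0$, which we assume throughout. We define
\begin{equation}\label{P}
P=\mathrm{dist}\big(p-\gamma_1N_1-\gamma_2N_2,\ 2\pi\mathbb Z\big).
\end{equation}

\subsection{Giant magnons and single spikes with one sphere frozen}

For $\theta_2=0$ one has $N_2=0$, and the magnon dispersion relation of \cite{BT,DMR} is\footnote{The conventions of \cite{DMR} are reached by $(\theta_1,\psi,\phi_2,\tilde\gamma)\to(\pi-\theta_1,-\psi,-\phi_2,-\tilde\gamma)$.}
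\begin{equation}\label{old}
\cos\Big[\frac{\sqrt3}2(E-3J_\psi)\Big]-\frac{\sqrt3}2(E-3J_{\phi_1})\sin\Big[\frac{\sqrt3}2(E-3J_\psi)\Big]=\cos P .
\end{equation}
The single spike obeys a relation of the same form. Both follow from a quadrature, because only one non-cyclic coordinate is left.

\section{Giant magnon and single spike solutions on the full deformed $T^{1,1}$}

We first reduce the string equations to a mechanical system with two degrees of freedom. We then show that this system has a localized solution for each prescribed set of charges.

\subsection{The reduced equations}

For constants $0<v<1$ and $\o=(\o_1,\o_2)$, introduce two vector fields tangent to the torus,
\[
\Omega=\p_\chi+\o_1\p_{\phi_1}+\o_2\p_{\phi_2},\qquad A=v\nabla\chi .
\]
The metric \eqref{metric} gives $\Omega\cdot A=v$ and
\[
|\Omega|^2=(1-b\,\o\cdot u)^2+b\sum_i\o_i^2u_i(1-u_i),\qquad
|A|^2=v^2\Big(1+b\sum_i\frac{u_i}{1-u_i}\Big).
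\]
Hence
\begin{gather}
|\Omega\pm A|^2=(1\pm v)^2-bR,\label{norm}\\
R=2\,\o\cdot u-\beta(\o\cdot u)^2-\sum_i\Big[\o_i^2u_i(1-u_i)+\frac{v^2u_i}{1-u_i}\Big],\label{R}
\end{gather}
with $\beta=2/3$. We keep $\beta$ as a separate symbol because the value $4/3$ will also be needed.

In the undeformed model we take a rigid ansatz of the type used in \cite{KRT,BT,DMR}, now with both $\rho_i$ dynamical:
\begin{equation}\label{ansatz}
t=\tau,\qquad\rho_i=\rho_i(\xi),\qquad \tilde x=\Omega\tau+\int^\xi(A-v\Omega)\,d\xi,\qquad \xi=\frac{\sigma-v\tau}{1-v^2}.
\end{equation}
A prime on a function of $\xi$ denotes $d/d\xi$.

\paragraph{Equations of motion}
The ansatz gives
\begin{equation}\label{der}
\p_\tau\tilde x=\frac{\Omega-vA}{1-v^2},\qquad \p_\sigma\tilde x=\frac{A-v\Omega}{1-v^2}.
\end{equation}
The torus equations require $h(v\,\p_\tau\tilde x+\p_\sigma\tilde x)$ to be constant. This holds, since it equals $hA=(v,0,0)$. The remaining equations are $2b\rho_i''=-\p_{\rho_i}(|\Omega|^2+|A|^2)$, that is,
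\begin{equation}\label{eom}
\rho_i''=\sin\rho_i\cos\rho_i\,\frac{\p R}{\p u_i}.
\end{equation}
The two spheres are coupled by the term $-2\beta\o_1\o_2u_1u_2$ in $R$.

\paragraph{Virasoro constraints}
The vectors $(\p_\tau\pm\p_\sigma)X$ equal $(\Omega\pm A\pm\sum_i\rho_i'\p_{\rho_i})/(1\pm v)$. By \eqref{norm}, both have unit length precisely when
\begin{equation}\label{vir}
\sum_i\rho_i'^2=R .
\end{equation}
A solution of \eqref{eom} and \eqref{vir} decaying as $\xi\to\pm\infty$ gives, through \eqref{tst}, a giant magnon in the deformed background. If we first exchange $\tau\leftrightarrow\sigma$ in the $T^{1,1}$ coordinates and keep $t=\tau$, the undeformed equations and constraints are preserved. As on the sphere \cite{AA}, the result is a single spike.

\subsection{Solutions with prescribed charges}

\paragraph{The variational problem}
Fix $0<P<\pi$ and $N_i\ge0$. We treat simultaneously the case of $k=2$ spheres with $\beta=2/3$, and the auxiliary cases of $k=1$ sphere with $\beta=2/3$ or $4/3$.

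Let $\rho_i\in H^1(\mathbb R)$ take values in $[0,\pi/2]$, and let $r_i\ge0$ be numbers. With all integrals taken over $\xi\in\mathbb R$, define
\begin{equation}\label{defs}
\begin{aligned}
K&=\sum_i\int\rho_i'^2, &\qquad D&=\sum_i\Big(r_i+\int\frac{u_i}{1-u_i}\Big),\\
n_i&=r_i+\int u_i, & M_{ij}&=\delta_{ij}\Big(r_i+\int u_i(1-u_i)\Big)+\beta\int u_iu_j ,
\end{aligned}
\end{equation}
and
\begin{equation}\label{F}
F[\rho,r]=K+\frac{P^2}{D}+H,\qquad H=\max_{\o\in[0,3/2]^k}\big[2\,\o\cdot(n-N)-\o\cdot M\o\big].
\end{equation}
All three terms are non-negative, and $F=\infty$ if $D=0$. The function $H$ is Lipschitz in $(n,M)$ and non-increasing in $M_{12}$. Since $M_{ii}=n_i-(1-\beta)\int u_i^2$,
\begin{equation}\label{Mn}
\tfrac23n_i<M_{ii}<\tfrac43n_i\qquad\text{if } n_i>0 .
\end{equation}

The $r_i$ record any part of a minimizing sequence that spreads out to infinity, in the spirit of concentration-compactness \cite{Lions}. We will show that they vanish at the minimum.

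If $\rho_i(\xi_0)=\pi/2$ at some point, then $(\pi/2-\rho_i)^2\le K|\xi-\xi_0|$. In that case $D=\infty$ and $P^2/D=0$.

\paragraph{Existence of a minimizer}
We use rearrangement, as is done for coupled Schr\"odinger solitons (see e.g.\ \cite{Bha}). Replacing each $\rho_i$ by its symmetric decreasing rearrangement preserves $n_i$, $M_{ii}$ and $D$. It does not increase $K$ and does not decrease $M_{12}$ \cite[Lemma 7.17 and Theorem 3.4]{LL}. So there is a minimizing sequence of even profiles, non-increasing in $|\xi|$.

Taking $\o$ to be the $i$-th unit vector gives $H\ge\frac23n_i-2N_i$. Thus $r_i$ and the $H^1$ norm of $\rho_i$ are bounded along the sequence. Monotonicity gives $u_i\le\min(1,C/|\xi|)$. Along a subsequence, $\rho_i$ therefore converges weakly in $H^1$ and uniformly, and $\int u_iu_j$ converges by dominated convergence. We may also assume that $n_i$ converges.

For the limiting profile set $r_i=\lim n_i-\int u_i$, which is non-negative by Fatou's lemma. Then $n$ and $M$ converge to their values at $(\rho,r)$. If the limit has $\max\rho_i<\pi/2$ for all $i$, the same is true of
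\[
D=\sum_i\Big(n_i+\int\frac{u_i^2}{1-u_i}\Big).
\]
Otherwise $P^2/D=0$ at the limit. Since $K$ is weakly lower semicontinuous, in both cases $(\rho,r)$ minimizes $F$.

\paragraph{The turning point}
We next show that $\rho_i(0)<\pi/2$. This is where $P<\pi$ is used. Suppose that $\rho_1(0)=\pi/2$, and replace $u_1$ by $\hat u=(1-\delta^2)u_1$ with $\delta>0$ small. Then $H$ changes by $O(\delta^2)$, while $K$ decreases by exactly
\[
K_\delta=\delta^2\int\frac{\rho_1'^2}{1-\hat u}.
\]
By the Cauchy--Schwarz inequality, the new value $\hat D$ of $D$ obeys
\[
\sqrt{K_\delta\hat D}\ \ge\ \delta\int\frac{|\rho_1'|\sqrt{\hat u}}{1-\hat u}
=2\delta\int_0^{\pi/2}\frac{\sqrt{1-\delta^2}\,\sin\rho\;d\rho}{\delta^2+(1-\delta^2)\cos^2\rho}=2\arccos\delta .
\]
The change in $F$ is therefore at most
\begin{equation}\label{gain}
-K_\delta\Big(1-\frac{P^2}{(2\arccos\delta)^2}\Big)+O(\delta^2).
\end{equation}
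As $\delta\to0$, the bracket tends to $1-P^2/\pi^2>0$, and $K_\delta/\delta^2$ increases to $\int\rho_1'^2/\cos^2\rho_1$. This integral is infinite, because $\int|\rho_1'|/\cos\rho_1$ diverges on a bounded interval on which $\rho_1$ approaches $\pi/2$. So \eqref{gain} is negative for small $\delta$, contradicting minimality.

It follows that $0<D<\infty$, and we define $v=P/D>0$.

\paragraph{The Euler--Lagrange equations}
Call sphere $i$ active if $n_i>0$. At least one sphere is active, since $D>0$. A sphere with $N_i>0$ must be active: otherwise, raising $r_i$ from $0$ to a value below $N_i$ would leave $H$ unchanged and lower $P^2/D$. An inactive sphere thus has $N_i=0$ and drops out of $F$. Its profile $\rho_i=0$ solves \eqref{eom}, and we set $\o_i=0$ for it. In what follows $i$ runs over the active spheres.

On these spheres $M$ is positive definite, so the maximizing $\o$ in \eqref{F} is unique. Hence $H$ is differentiable, and its derivatives can be computed at fixed $\o$. Moreover $\o_i<3/2$, because by \eqref{Mn} the $\o_i$-derivative of the bracket in \eqref{F} is negative at $\o_i=3/2$. The first variation is
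\begin{equation}\label{var}
\delta F=\delta\int\Big(\sum_i\rho_i'^2+R\Big)+\sum_i\mu_i\,\delta r_i,\qquad \mu_i=2\o_i-\o_i^2-v^2,
\end{equation}
with $v$ and $\o$ held fixed. The condition $\rho_i\ge0$ does not restrict the variations, since $F$ is unchanged by $\rho_i\to|\rho_i|$. So $\rho$ is a smooth solution of \eqref{eom}. The first integral $\sum_i\rho_i'^2-R$ is constant and integrable, hence zero. This is \eqref{vir}.

Varying $r_i$ gives $\mu_i\ge0$, with equality if $r_i>0$. In particular $\o_i>0$. The maximum defining $H$ is therefore interior, and we have
\begin{equation}\label{match}
P=vD,\qquad N=n-M\o .
\end{equation}

\paragraph{No charge escapes to infinity}
Suppose that $\mu_i=0$. Then
\[
g_i\equiv v^2-(1-\beta)\o_i^2\ \ge\ 2\o_i\big(1-\tfrac23\o_i\big)>0 .
\]
Using $\o\cdot u\ge\o_iu_i$ and $(1-u_i)^{-2}\ge1+2u_i$, we find
\[
\frac{\p R}{\p u_i}=2\o_i-2\beta\o_i\,\o\cdot u-\o_i^2(1-2u_i)-\frac{v^2}{(1-u_i)^2}\ \le\ -2g_iu_i .
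\]
By \eqref{eom}, $\rho_i$ is concave. Being non-negative and square integrable on $\mathbb R$, it vanishes. Since the sphere is active, $r_i>0$.

Now take a smooth bump $f\ge0$ of compact support and put $\rho_i=\delta\,f(a\delta\xi)$, with $a>0$ fixed and $\delta$ small. Lower $r_i$ by $\int u_i=O(\delta)$, so that $n_i$ is unchanged. Then $D$ increases by $(1+o(1))\int u_i^2$, the entry $M_{ii}$ changes by $-(1-\beta)\int u_i^2$, and $M_{12}$ does not decrease. The change in $F$ is at most
\[
\delta^3\Big(a\int f'^2-\frac{g_i}a\int f^4\Big)+o(\delta^3).
\]
Choosing first $a$ and then $\delta$ small makes this negative, a contradiction. Therefore $\mu_i>0$ and $r_i=0$.

\paragraph{The solution}
Each active $\rho_i$ is now non-zero. It is strictly positive, since at a zero $\rho_i'$ would vanish too and \eqref{eom} would force $\rho_i\equiv0$. It decays exponentially, because $\rho_i''=(\mu_i+o(1))\rho_i$ at infinity. Finally, $\mu_i>0$ implies $v^2<\o_i(2-\o_i)\le1$.

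We have proved the following. \emph{For every $0<P<\pi$ and $N_i\ge0$, the minimum of $F$ is attained at $r=0$ by a smooth, even, exponentially localized solution of \eqref{eom}, \eqref{vir} and \eqref{match} with $0<v<1$. Its component $\rho_i$ is everywhere positive if $N_i>0$.}

We denote half of the minimum by
\begin{equation}\label{eps}
\ve(P,N_1,N_2)=\frac12\min_\rho F[\rho,0]\qquad(k=2,\ \beta=\tfrac23),
\end{equation}
and by $e_\beta(P,N)$ when $k=1$. We also set $e_\beta(0,N)=0$. The trial point $\rho=0$, $r=\sqrt{N^2+P^2}$ gives
\begin{equation}\label{pw}
e_\beta(P,N)\le\sqrt{N^2+P^2}-N .
\end{equation}

\section{Dispersion relations}

We now identify the parameters of Section 3 with the physical charges, and show that no string with these charges has lower energy.

\subsection{Conserved charges}

Use \eqref{der} and $d\sigma=(1-v^2)\,d\xi$. The components of $h\Omega$ are
\[
(h\Omega)_\chi=1-b\,\o\cdot u,\qquad (h\Omega)_i=-b\,u_i\big[1-b\,\o\cdot u-\o_i(1-u_i)\big].
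\]
Together with \eqref{match}, this gives
\begin{equation}\label{charges}
\begin{gathered}
E-J=b\,\o\cdot n,\qquad \Delta\tilde\chi=bvD=bP,\\
-\int\Pi_i\,d\sigma=b\,(n-M\o)_i=bN_i .
\end{gathered}
\end{equation}
By \eqref{tst}, the deformed solution has $p=P+\gamma_1N_1+\gamma_2N_2$. Reflecting $\sigma$ before applying \eqref{tst} replaces $P$ by $-P$ in this formula. So both values of $p$ modulo $2\pi$ allowed by \eqref{P} occur.

Integrating \eqref{vir} gives $K=2\,\o\cdot n-\o\cdot M\o-v^2D$. By \eqref{match}, $P^2/D=v^2D$ and $H=\o\cdot M\o$. Adding these, $F=2\,\o\cdot n$ at the minimum. Our magnon therefore has $E-J=b\,\ve$.

\subsection{Dispersion relation for giant magnons}

\paragraph{General strings}
Consider an arbitrary string in the deformed $AdS_5\times T^{1,1}$ at fixed global time, with $C^1$ embedding and continuous momenta. Parameterize it by $\sigma\in\mathbb R$ so that the energy density is $1$. By magnon asymptotics we mean that $u_i\to0$ and $\chi$ has a limit at both ends, and that $u_i$, $\Pi_i$ and $1-\Pi_\chi$ are integrable.

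By \eqref{V}, the constraints are
\begin{gather*}
|\Pi|^2+|V|^2+|\Pi_{AdS}|^2+|\p_\sigma X_{AdS}|^2=\frac{1}{|g_{tt}|}\le1,\\
\Pi\cdot V+\Pi_{AdS}\cdot\p_\sigma X_{AdS}=0,
\end{gather*}
where the $AdS$ terms refer to the spatial directions. It follows that $|\Pi\pm V|\le1$.

\paragraph{A pointwise inequality}
We complete squares in the manner of a Bogomolny bound. Assume first that the string avoids $u_i=1$, and let $|v|<1$ and $\o$ be arbitrary. Define, for almost every $\sigma$,
\[
W=\sum_i(\p_\sigma\rho_i)\,\p_{\rho_i},\qquad Z_\pm=\Omega\pm A\pm(1-v^2)W .
\]
The vector $W$ is orthogonal to the torus, so $W\cdot V=|W|^2$. By \eqref{norm},
\[
2Z_\pm\cdot(\Pi\pm V)\le\frac{|Z_\pm|^2}{1\pm v}+(1\pm v)=2(1\pm v)+\frac{(1-v^2)^2|W|^2-bR}{1\pm v}.
\]
Adding the two inequalities and dividing by $4$ gives
\begin{equation}\label{point}
1-\Pi_\chi-\sum_i\o_i\Pi_i-vV^\chi\ \ge\ \frac b2\Big[(1-v^2)\sum_i(\p_\sigma\rho_i)^2+\frac{R}{1-v^2}\Big].
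\end{equation}
The choice $v=0$, $\o=0$ shows that $\rho_i\in H^1$.

\paragraph{The energy bound}
We have $\int V^\chi d\sigma=b\hat P$, where $\hat P\equiv p-\gamma_1N_1-\gamma_2N_2$ modulo $2\pi$. In particular $|\hat P|\ge P$. Integrate \eqref{point}, and evaluate the quantities \eqref{defs} with $r=0$ in the variable $\xi=\sigma/(1-v^2)$. The result is
\begin{equation}\label{intd}
\frac2b(E-J)\ \ge\ K+2v\hat P-v^2D+2\,\o\cdot(n-N)-\o\cdot M\o .
\end{equation}
Here $D=D_0/(1-v^2)$, with $D_0$ independent of $v$. If $D_0>0$, the equation $vD_0=(1-v^2)\hat P$ has a root in $(-1,1)$. At this root
\[
2v\hat P-v^2D=\frac{\hat P^2}{D}\ge\frac{P^2}{D}.
\]
The variable $\xi$ does not depend on $\o$, so we may now maximize over $\o$. This gives $\frac2b(E-J)\ge F[\rho,0]\ge2\ve$.

Two cases remain. If the string reaches $u_i=1$, take $v=0$. Then $A=0$, \eqref{point} still holds, and $P^2/D=0$, so the conclusion is the same. If $D_0=0$, then $u_i\equiv0$ and $N_i=0$. Letting $v\to\pm1$ in \eqref{intd} gives $(E-J)/b\ge P$, and \eqref{pw} gives $P\ge e_{2/3}(P,0)\ge\ve(P,0,0)$.

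We arrive at the main result. \emph{Every string with magnon asymptotics, $N_1,N_2\ge0$ and $0<P<\pi$ satisfies}
\begin{equation}\label{main}
\boxed{\ E-J\ \ge\ \frac23\,\ve(P,N_1,N_2)=\frac13\min_\rho\Big[K+\frac{P^2}D+H\Big]\ }
\end{equation}
\emph{and the giant magnon of Section 3 attains equality.}

The deformation appears only through \eqref{P}. The third parameter $\Gamma^{\phi_1\phi_2}$ drops out. For the Lunin--Maldacena background the shift is the finite quantity $\frac{\tilde\gamma}2(J_{\phi_2}-J_{\phi_1})$, which reduces to that of \cite{DMR} when $\theta_2=0$.

\subsection{Explicit forms of the dispersion relation}

The Appendix shows that $e=e_\beta(P,N)$ is the smallest positive root of
\begin{equation}\label{ebeta}
\cos\kappa e-\Big(N+\frac{\beta e}2\Big)\frac{\sin\kappa e}{\kappa}=\cos P,\qquad\kappa^2=1-\beta .
\end{equation}
For $\beta=2/3$ and $E-J=be$ this is \eqref{old}. For $\beta=4/3$ the functions are hyperbolic.

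\paragraph{Two-sided bounds}
Write $D=D_1+D_2$ for the contributions of the two spheres. Then
\[
\frac{P^2}{D}=\min_{P_1+P_2=P}\Big(\frac{P_1^2}{D_1}+\frac{P_2^2}{D_2}\Big),\qquad
\sum_i\o_i^2u_i^2\le(\o\cdot u)^2\le2\sum_i\o_i^2u_i^2 ,
\]
where $P_i\ge0$ and a term with $P_i=0$ is read as zero. So $F$ lies between two sums of one-sphere functionals, with $\beta=4/3$ below and $\beta=2/3$ above. Minimizing gives
\begin{equation}\label{two}
\min_{P_1+P_2=P}\sum_ie_{4/3}(P_i,N_i)\ \le\ \ve(P,N_1,N_2)\ \le\ \min_{P_1+P_2=P}\sum_ie_{2/3}(P_i,N_i).
\end{equation}

For any $P_1,P_2>0$ with sum $P$ we even have $\ve<\sum_ie_{2/3}(P_i,N_i)$. To see this, use the two one-sphere minimizers as a trial profile. Without $M_{12}$, the unique maximizer in $H$ has $\o_1\o_2>0$, so including $M_{12}>0$ lowers $H$ strictly. The three-spin magnon is thus lighter than any pair of magnons \eqref{old}, one on each sphere, that share its charges in this way. This differs from the additive energy found on $S^5$ \cite{KRT}.

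\paragraph{Large spins}
By \eqref{pw}, $e_\beta=O(1/N)$. Expanding \eqref{ebeta} then gives $e_\beta=(1-\cos P)/N+O(N^{-3})$, uniformly in $P$ and for both values of $\beta$. The two sides of \eqref{two} agree to this order, and the minimum over $P_1$ is elementary:
\begin{equation}\label{large}
E-J=\frac23\,\frac{N_1+N_2-\sqrt{N_1^2+N_2^2+2N_1N_2\cos P}}{N_1N_2}+O\big(\min(N_1,N_2)^{-3}\big).
\end{equation}

\paragraph{Equal spins}
Let $N_1=N_2=N$. For $\rho_1=\rho_2$ and $\o_1=\o_2$, the function $R$ is twice the one-sphere function with $\beta=4/3$. So the profile \eqref{profile} with $\beta=4/3$ and charges $(P/2,N)$, placed on both spheres, is an explicit string solution. It has $F=4e_{4/3}(P/2,N)$ and $E-J=2b\,e_{4/3}(P/2,N)$. With $J_\phi=J_{\phi_1}=J_{\phi_2}$, its dispersion relation is
\begin{equation}\label{diag}
\boxed{\ \cosh\Big[\frac{\sqrt3}4(E-3J_\psi)\Big]-\frac{\sqrt3}2(E-3J_\phi)\sinh\Big[\frac{\sqrt3}4(E-3J_\psi)\Big]=\cos\frac P2\ }
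\end{equation}
In the Lunin--Maldacena background this relation is independent of $\tilde\gamma$.

We claim that this solution attains the bound \eqref{main} whenever
\begin{equation}\label{range}
3N^2\cos\frac P2\ \ge\ 4\sin^2\frac P2 .
\end{equation}
It suffices to show that the left side of \eqref{two} is minimized at $P_1=P_2$. Put
\[
Y(c)=\cosh c-(2c+\sqrt3N)\sinh c,\qquad\text{so that}\quad -\frac{dY}{dc}\ge\sqrt3N\cosh c\quad(c\ge0).
\]
Write $P_{1,2}=P/2\pm\delta$ and $e_{4/3}(P_{1,2},N)=\sqrt3\,(c\pm d)$, with $\delta>0$ and $c\ge d>0$. Equation \eqref{ebeta} becomes $Y(c\pm d)=\cos(P/2\pm\delta)$. The sum and the difference of these two equations give
\begin{align*}
\cos\frac P2\cos\delta&=Y(c)\cosh d-2d\cosh c\,\sinh d,\\
\sin\frac P2\sin\delta&\ge\sqrt3N\cosh c\,\sinh d .
\end{align*}
Suppose that $Y(c)>\cos(P/2)$. Using $d\le\sinh d$ and $1-\cos\delta\ge\frac12\sin^2\delta$, we would get
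\[
2\cosh c\,\sinh^2d>\cos\frac P2\,(1-\cos\delta)\ \ge\ \frac{3N^2\cos(P/2)}{2\sin^2(P/2)}\cosh^2c\,\sinh^2d ,
\]
which contradicts \eqref{range}. Hence $Y(c)\le\cos(P/2)$. Since $Y$ is decreasing, $\sqrt3\,c\ge e_{4/3}(P/2,N)$, which proves the claim.

Some restriction on $N$ is necessary. Take $N=0$ and $P\to\pi$. Then $e_{2/3}(P,0)\to\sqrt3\,a$ with $a\tan(a/2)=1$, which is less than $\sqrt6$. On the other hand $2e_{4/3}(P/2,0)\to2\sqrt3\,c$ with $2c\tanh c=1$, which is greater than $\sqrt6$. By continuity and \eqref{two}, for small $N$ and $P$ near $\pi$ the ground state has $\rho_1\neq\rho_2$, although its spins are equal.

\paragraph{One spin}
Finally we compare with the sector of \cite{BT,DMR}. Assume that $N\equiv N_1+N_2\ge4P/3$. From the two-sphere minimizer build a one-sphere profile $\bar\rho$ by
\[
\cos\bar\rho=\cos\rho_1\cos\rho_2,\qquad \bar u=u_1+u_2-u_1u_2 .
\]
The squared gradient of $\bar\rho$ with respect to $(\rho_1,\rho_2)$ is $1-u_1u_2/\bar u\le1$, so $\bar K\le K$. Directly from \eqref{defs} with $\beta=2/3$,
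\[
\bar D\ge D,\qquad n_1+n_2=\bar n+\int u_1u_2,\qquad \sum_{i,j}M_{ij}\le\bar M+3\int u_1u_2 .
\]
Restrict the maximum in $H$ to $\o_1=\o_2=w\le2/3$, where $2w-3w^2\ge0$. This gives
\[
2\ve\ \ge\ \bar K+\frac{P^2}{\bar D}+\max_{0\le w\le2/3}\big[2w(\bar n-N)-w^2\bar M\big].
\]
If $\bar n-N\le\frac23\bar M$, the restriction on $w$ has no effect, and the right side is at least $2e_{2/3}(P,N)$. Otherwise \eqref{Mn} gives $\bar n>9N/5$, and the bracket at $w=2/3$ exceeds $\frac23(\bar n-N)>8N/15$. By \eqref{pw}, $2e_{2/3}(P,N)\le N/2<8N/15$. In both cases
\begin{equation}\label{one}
\ve(P,N_1,N_2)\ge e_{2/3}(P,N_1+N_2)\qquad\text{for } N_1+N_2\ge\tfrac43P .
\end{equation}
For $N_2=0$ the opposite inequality follows from \eqref{two}. So \eqref{old} is the exact ground state energy for $N_2=0$ and $N_1\ge4P/3$.

\subsection{Dispersion relation for single spike strings}

After the exchange $\tau\leftrightarrow\sigma$, the two expressions in \eqref{der} change places and $d\sigma=(1-v^2)|d\xi|/v$. The computation of Section 4.1 now gives
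\[
J=b\,\o\cdot n=b\,\ve,\qquad \int\Pi_i\,d\sigma=bN_i,\qquad E-\Delta\tilde\chi=bvD=bP .
\]
All three spins are finite, while $E$ and the winding diverge. By \eqref{tst}, $\Delta\tilde\chi=\Delta\chi+b\sum_i\gamma_iN_i$. Hence for every $N_1,N_2\ge0$ and $0<P<\pi$ there is a single spike with
\begin{equation}\label{spike}
\boxed{\ 3J_\psi=\frac23\,\ve(P,N_1,N_2)\ }
\end{equation}
where now
\[
N_i=\frac32\,(J_{\phi_i}-J_\psi),\qquad P=\frac32\,(E-\Delta\chi)-\gamma_1N_1-\gamma_2N_2 .
\]
All the formulae for $\ve$ in Section 4.3 apply to it. In particular, the partner of the equal-spin solution obeys
\begin{equation}
\cosh\Big(\frac{3\sqrt3}4J_\psi\Big)-\frac{3\sqrt3}2J_\phi\sinh\Big(\frac{3\sqrt3}4J_\psi\Big)=\cos\frac P2 .
\end{equation}

\section{Conclusions}

We have extended the giant magnons and single spikes of \cite{BT,DMR} from a squashed three-sphere to the whole of $T^{1,1}$, with three independent spins and three deformation parameters. The magnon dispersion relation \eqref{main} is also a sharp bound on all classical strings with the same charges and asymptotics. Neither integrability nor supersymmetry enters the proof. The two spheres bind, the equal-spin relation \eqref{diag} is hyperbolic, and the $\gamma$-shift found in \cite{DMR} is proportional to the difference of the two $SU(2)$ spins.

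Several questions remain. For generic spins we have the variational formula, the bounds \eqref{two} and the expansion \eqref{large}, but no closed form. We have not proved that the minimizer is unique. The thresholds in \eqref{range} and \eqref{one} are sufficient, and we do not claim that they are optimal. Negative $N_i$, the endpoints $P=0,\pi$, and finite size corrections beyond the sector of \cite{MR} are not treated. For the spikes we have proved existence and the dispersion relation, but no minimum property.

\appendix
\section{Useful formulae}

Here we derive \eqref{ebeta}. For $0<\beta\le1$ the result is due to \cite{BT}. The derivation below also covers $\beta=4/3$, where $\kappa$ is imaginary.

\paragraph{The profile}
For $k=1$, equation \eqref{vir} reads
\[
u'^2=4u^2q(u),\qquad q(u)=\mu+q_1u-\kappa^2\o^2u^2,\qquad q_1=(1+\kappa^2)\o^2-2\o .
\]
Since $q(0)=\mu>0$ and $q(1)=-v^2<0$, there is exactly one root in $(0,1)$. At this root $dq/du=-\Lambda$, where $\Lambda=\sqrt{q_1^2+4\kappa^2\o^2\mu}>0$. The even localized solution is
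\begin{equation}\label{profile}
u(\xi)=\frac{2\mu}{\Lambda\cosh(2\sqrt\mu\,\xi)-q_1}.
\end{equation}

\paragraph{The integrals}
As in Section 4.1, $e=\o\int u$. Put $z=u'/(2u)$. Then $z'=u\,dq/du$, $z(0)=0$ and $z(\pm\infty)=\mp\sqrt\mu$. For either sign of $\kappa$, the combination $\Phi=dq/du+2i\kappa\o z$ obeys
\[
\Phi'=2i\kappa\o u\,\Phi,\qquad \Phi(0)=-\Lambda .
\]
Integrating from $0$ to $\infty$ gives
\begin{equation}\label{A1}
\Lambda\cos\kappa e=-q_1,\qquad\Lambda\sin\kappa e=2\kappa\o\sqrt\mu .
\end{equation}
For real $\kappa>0$, the imaginary part of $\Phi$ does not vanish for $\xi>0$, so $0<\kappa e<\pi$.

The function $s=u/(1-u)$ satisfies an equation of the same form,
\[
s'^2=4s^2\big[\mu+(2\mu+q_1)s-v^2s^2\big],
\]
with the same discriminant $\Lambda^2$. Since $P=v\int s$, the same argument gives
\begin{equation}\label{A2}
\Lambda\cos P=-(2\mu+q_1),\qquad\Lambda\sin P=2v\sqrt\mu .
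\end{equation}

\paragraph{Relations between the charges}
From \eqref{A1} and \eqref{A2},
\[
\cos\kappa e-\cos P=\frac{\sqrt\mu}{\o}\,\frac{\sin\kappa e}{\kappa}.
\]
Next, \eqref{match} gives $N=\int u\,(1-\o+\kappa^2\o u)$. Eliminating $\int u^2$ by means of $\int z'=-2\sqrt\mu$ yields $N=\sqrt\mu/\o-\beta e/2$. This proves \eqref{ebeta}. The parameters of the profile are recovered from
\[
\frac{\sqrt\mu}\o=N+\frac{\beta e}2,\qquad\frac v\o=\frac{\kappa\sin P}{\sin\kappa e},\qquad\frac2\o=1+\frac{\mu}{\o^2}+\frac{v^2}{\o^2}.
\]

It remains to identify the root. For $\beta=4/3$, the left side of \eqref{ebeta} decreases strictly from $1$, so the positive root is unique. For $\beta=2/3$ it equals $\cos a-(a+\sqrt3N)\sin a$, with $a=\kappa e$. This function decreases on $[0,\pi/2]$, is convex on $[\pi/2,\pi]$, and equals $-1$ at $\pi$. It therefore takes the value $\cos P$ exactly once in $(0,\pi)$.

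\end{document}
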